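\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tp}{\operatorname{tp}}
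\newcommand{\st}{\operatorname{st}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\claim}[1]{\hfill$\dashv_{\text{\scriptsize Claim #1}}$}

\title{Definable amenability without NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which classes of connected complex linear algebraic groups arise as the definably amenable ones in an expansion of the complex field. Every such class arises in a supersimple theory of SU-rank $1$. It follows that definable amenability is preserved neither by direct products nor by central extensions. We also show that a group with a left-invariant type may have no two-sided invariant Keisler measure, and that every compact Lie group with nonabelian identity component violates Petrykowski's conjecture in an expansion of the real field, by way of an automorphism-invariant type with stabilizer $G^{00}$. Finally, we give an invariant formula which has finitely satisfiable generics but no invariant measure.
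\end{abstract}

\maketitle

\section{Introduction}

A definable group is \emph{definably amenable} if its definable subsets carry a left-invariant finitely additive probability measure. Since \cite{HPP}, this notion has been the main vehicle for carrying stable group theory into other settings, and in NIP theories it is very robust. There the measure can be taken to be Borel definable over a small model \cite{HP}, so that Morley products show the class of definably amenable groups to be closed under direct products. The measure can also be taken to be two-sided invariant \cite[Section 6]{ChSi}. Moreover, it exists as soon as some global type has a bounded orbit \cite[Theorem 3.12]{ChSi}, as Petrykowski had conjectured for arbitrary theories (see \cite{New}).

Applications often take place in theories which are not NIP, and so one would like to know how much of this depends on the ambient theory. Conant and Pillay \cite{CoPi} showed that, in a pseudofinite group, generic types, $G^{00}$, and invariant measures interact in the expected way around any single invariant NIP formula. In the negative direction, Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay, and Ramsey \cite{CHK} found a simple expansion of an algebraically closed field in which $\SL_2$ is not definably amenable. Chernikov \cite{Ch} recently refuted Petrykowski's conjecture by a simple expansion of the free group.

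In this paper we give a complete account of the permanence properties of definable amenability in the basic test case of complex linear algebraic groups. By an \emph{expansion of $\C$} we mean a complete theory containing the elementary diagram of the field $\C$. Given connected linear algebraic groups $H$ and $S$, we say that $H$ \emph{involves} $S$ if $S$, modulo some finite normal subgroup, is a quotient of a closed subgroup of $H$. Let $H^{(\infty)}$ denote the last term of the derived series of $H$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cC$ be a nonempty class of connected linear algebraic groups over $\C$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item In some expansion $T$ of $\C$, the definably amenable connected linear algebraic groups over $\C$ are exactly the members of $\cC$.
\item Every group involved in a member of $\cC$ is in $\cC$, and $H\in\cC$ whenever $H^{(\infty)}\in\cC$.
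\item There is $T$ as in $(i)$ which is supersimple of SU-rank $1$, and in which every member of $\cC$ has a global type fixed by all left translations.
\end{enumerate}
\end{theorem}

So the two easy closure properties in $(ii)$ are the only ones. We record some particular failures, together with one further outcome of the same construction.

\begin{corollary}\label{cor:main}
Each of the following occurs in a supersimple expansion of $\C$ of SU-rank $1$.
\begin{enumerate}[$(a)$]
\item \textnormal{(Products)} For a prescribed $n\geq 1$, the group $(\SL_2)^n$ is definably amenable and $(\SL_2)^{n+1}$ is not.
\item \textnormal{(Abelian extensions)} $\SL_2$ is definably amenable and $\Ga^2\rtimes\SL_2$ is not.
\item \textnormal{(Central extensions)} A central extension of a definably amenable algebraic group by $\Ga$ is not definably amenable.
\item \textnormal{(Two-sided measures)} $\SL_2$ has a left-invariant global type, but no Keisler measure which is both left and right invariant.
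\end{enumerate}
\end{corollary}

The types in Theorem \ref{thm:main} come from an arbitrary choice, and they need not be invariant over any small model (see Remark \ref{rem:noninv}). One might therefore hope to save Petrykowski's conjecture by asking for the kind of type which the NIP theory provides, namely, one which is invariant over a small model and has stabilizer $G^{00}$. These properties are not asserted for the type in \cite{Ch}, whose construction depends on an embedding of the monster model into an ultrapower. Our second result shows that they do not suffice.

\begin{theorem}\label{thm:orbit}
Let $K$ be a compact Lie group, with identity component $K^0$.
\begin{enumerate}[$(a)$]
\item Suppose $K^0$ is abelian. If $G$ is a definable group with $G/G^{00}\cong K$, and some global type on $G$ is fixed by $G^{00}$, then $G$ is definably amenable.
\item Suppose $K^0$ is not abelian, and write $K=G(\R)$ with $G$ a real algebraic group. There is an expansion of the real field in which:
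\begin{enumerate}[$(i)$]
\item $G^{00}$ exists and $G/G^{00}\cong K$;
\item some global type on $G$ is invariant over $\R$, and has $G^{00}$ as its left and right stabilizer;
\item $G$ is not definably amenable.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:fsg}
The next strengthening would be to replace invariance over a small model by finite satisfiability. This is the problem of whether groups with \emph{finitely satisfiable generics} (fsg) are definably amenable in arbitrary theories \cite[Problem 3.31]{CGK}. We do not settle it. We do show, in Theorem \ref{thm:local}, that its local form has a negative answer. Thus, for a formula with the independence property, the good behavior of generic sets established in \cite[Theorem 1.1$(a)$]{CoPi} can be present when there is no invariant measure at all.
\end{remark}

Let us describe the contents of the paper, and what is taken from earlier work.

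Section \ref{sec:pre} sets up the expansion of a theory by generic paradoxical colorings. This method is due to \cite{CHK}, and is based on the generic predicates of \cite{ChPi}. It was extended to stable groups without the finite cover property in \cite{Ch}. We need several colorings at once, an unstable base theory, and a coloring rule which can encode an arbitrary paradoxical decomposition. So we include proofs, which follow the pattern of those papers.

Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:alg}. As in \cite{Ch}, we obtain a type with a large stabilizer by making the coloring of an extension invariant under automorphisms which translate a generic point. In \cite{Ch}, the free group responsible for the paradox acts freely on the orbits of these automorphisms. That is not so here, and there are two new steps. We show that a Zariski dense stabilizer forces one group to involve another. We also find, in any perfect algebraic group, a free subgroup whose actions with non-dense stabilizers all admit a paradoxical coloring of one fixed shape.

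Theorem \ref{thm:orbit} is proved in Section \ref{sec:orbit}, by pulling back a Banach--Tarski paradox along the standard part map. Unlike \cite{Ch}, this does not use the first-order theory of free groups. Section \ref{sec:local} contains the local example, which is an application of the Baire measurable paradoxes of Dougherty and Foreman \cite{DoFo} and Marks and Unger \cite{MaUn}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definable amenability}

We write $\M$ for a monster model of the theory under discussion, and we identify definable sets with their sets of points in $\M$. Measures are global Keisler measures, and invariance of a measure on a group means left invariance.

\begin{lemma}\label{lem:easy}
Let $H$ be a definable group.
\begin{enumerate}[$(a)$]
\item Suppose $\rho\colon H\to H'$ is a definable surjective homomorphism. If $H$ is definably amenable then so is $H'$. The converse holds if $\ker\rho$ is finite.
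\item If $H$ has a definable, definably amenable normal subgroup $H_1$ with $H/H_1$ solvable, then $H$ is definably amenable.
\item In an expansion of $\C$, any closed subgroup $H_1$ of a definably amenable algebraic group $H$ is definably amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. For the first statement, push the measure forward. For the second, assign to a definable set $X\subseteq H$ the integral of $y\mapsto |X\cap\rho^{-1}(y)|/|\ker\rho|$ against an invariant measure on $H'$.

Part $(b)$. Let $\mu$ be an invariant measure on $H_1$. For definable $X\subseteq H$, the function $f_X(hH_1)=\mu(h^{-1}X\cap H_1)$ is well-defined on $H/H_1$. It is additive in $X$, and $f_{gX}(ghH_1)=f_X(hH_1)$. Now apply an invariant mean on the abstract solvable group $H/H_1$.

Part $(c)$. Each right coset of $H_1$ has a point which is algebraic over its field of definition. So, by compactness, there is a constructible set $D\subseteq H$ meeting every right coset in a nonempty set of bounded finite size. For definable $X\subseteq H_1$ and $x\in H$, set
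\[
f_X(x)=\frac{|\{d\in D\cap H_1x: xd^{-1}\in X\}|}{|D\cap H_1x|}.
\]
This is a definable function with finitely many values. It is additive in $X$, and we have $f_{H_1}=1$ and $f_{hX}(hx)=f_X(x)$ for $h\in H_1$. Integrate it against an invariant measure on $H$.
\end{proof}

\subsection{Paradoxical colorings}

Fix $m\geq 4$, and let $[m]=\{1,\ldots,m\}$.

\begin{definition}
Let $\abar=(a_1,\ldots,a_m)$ be a tuple of permutations of a set $X$. A map $c\colon X\to[m]$ is \textbf{good at $x\in X$} if $c(a_jx)=j$ for at least two values of $j$. It is a \textbf{good coloring} (for $\abar$) if it is good at every point.
\end{definition}

Being good at $x$ depends only on the colors in the \emph{block} $B_x=\{a_1x,\ldots,a_mx\}$. So good colorings can be chosen one orbit at a time, and they pull back along equivariant maps. If $C_1,\ldots,C_m$ are the color classes of a good coloring, then the sets $a_j^{-1}C_j$ cover $X$ twice. Hence no algebra of sets which contains the $C_j$ and is invariant under $\langle\abar\rangle$ has an $\langle\abar\rangle$-invariant finitely additive probability measure. Tarski's theorem gives a converse (see \cite{ToWa}).

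\begin{fact}[Tarski]\label{fact:tarski}
Suppose a group $S$ acts on a nonempty set $Y$, and preserves no finitely additive probability measure on the power set of $Y$. Then there are a partition $Y=C_1\cup\ldots\cup C_m$, elements $b_1,\ldots,b_m\in S$, and $l<m$, such that $Y=\bigcup_{j\leq l}b_j^{-1}C_j=\bigcup_{j>l}b_j^{-1}C_j$. In particular, $Y$ has a good coloring for $\bbar$.
\end{fact}

Adding empty pieces, we can always assume $m\geq 4$ here. Call $Y\subseteq X$ \emph{closed} if it contains every block which it meets in at least two points.

\begin{lemma}\label{lem:extend}
Suppose the free group on $a_1,\ldots,a_m$ acts freely on $X$.
\begin{enumerate}[$(a)$]
\item Any $n$ points of $X$ lie in a closed set of size at most $mn$.
\item Let $Y\subseteq X$ be closed, and let $c\colon Y\to[m]$ be good at every $x$ such that $B_x\subseteq Y$. Then $c$ extends to a good coloring of $X$. In particular, $X$ has a good coloring.
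\end{enumerate}
\end{lemma}
\begin{proof}
Consider the bipartite graph which joins each block $B_x$ (indexed by $x\in X$) to its $m$ points. A cycle would give a nonempty reduced word of the form $a_{i_1}^{-1}a_{j_1}\cdots a_{i_r}^{-1}a_{j_r}$ with a fixed point. So the graph is a forest.

Part $(a)$. Start with the subgraph consisting of the given points and no edges. Whenever a block has at least two, but not all, of its points in the current subgraph, add this block together with its edges and points. As there are no cycles, each step lowers the number of connected components. So there are fewer than $n$ steps, each of which adds at most $m-2$ points.

Part $(b)$. A block not contained in $Y$ has at least $m-1\geq 3$ points outside $Y$. Let $F$ be a finite set of such blocks, and let $P$ be the set of their points outside $Y$. The forest induced on $F\cup P$ has at least $3|F|$ and at most $|F|+|P|$ edges, so $|P|\geq 2|F|$. By Hall's theorem and compactness, we can assign to each such block two of its points outside $Y$, with no point used twice. If $a_jx$ is assigned to $B_x$, give it color $j$. Color the remaining points arbitrarily.
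\end{proof}

\subsection{Generic colorings}\label{sec:generic}

Let $T_0$ be a complete $\cL_0$-theory which eliminates quantifiers and $\exists^\infty$. We will use the field $\C$ and the ordered field $\R$, in each case with constants for all elements. Suppose that, for each $i$ in some set $I$, we have a $\emptyset$-definable set $Z_i$ and a free group $\Gamma_i$, with a given basis of finite size $m_i\geq 4$, acting freely on $Z_i$ by $\emptyset$-definable permutations.

\begin{definition}
A \textbf{colored model} is a model $N\models T_0$ together with a good coloring $c_i$ of $Z_i(N)$ for each $i\in I$. We view it as a structure in the language $\cL$ obtained by adding predicates for the color classes to $\cL_0$.
\end{definition}

The colored models form an inductive elementary class. If $M\subseteq N$ are models of $T_0$, then $Z_i(M)$ and $Z_i(N)\setminus Z_i(M)$ are unions of $\Gamma_i$-orbits. Hence Lemma \ref{lem:extend}$(b)$ allows us to \emph{glue}: good colorings of a family of submodels of $N$, which agree on pairwise intersections, have a common extension making $N$ a colored model.

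\begin{fact}[{\cite[Lemma 2.3]{ChPi}}]\label{fact:avoid}
For any $\cL_0$-formula $\theta(\vbar;\ybar)$ there is an $\cL_0$-formula $\theta'(\ybar)$ such that, for $M\models T_0$ and $\bbar$ in $M$, we have $M\models\theta'(\bbar)$ if and only if $\theta(\vbar;\bbar)$ has a solution, in an elementary extension, with no coordinate in $M$.
\end{fact}

\begin{proposition}\label{prop:companion}
The theory of colored models has a model companion $T^*$. If $N_1$ and $N_2$ are colored models, each contained in a model of $T^*$, then any $\cL$-isomorphism $N_1\to N_2$ is an elementary map.
\end{proposition}
\begin{proof}
For the first statement, we must axiomatize the existentially closed colored models. Any existential $\cL$-formula is equivalent to a disjunction of formulas
\[
\phi(\ybar):=\exists z_1\ldots z_n\Big(\psi(\zbar;\ybar)\wedge\bigwedge_{r\leq n}c_{i_r}(z_r)=j_r\Big),
\]
where $\psi$ is an $\cL_0$-formula and $z_r$ ranges over $Z_{i_r}$. Given $J\subseteq[n]$, there is an $\cL_0$-formula $E_J(\zbar)$ which says that the prescriptions $c_{i_r}(z_r)=j_r$, for $r\in J$, are met by some good colorings. Indeed, by Lemma \ref{lem:extend}, this can be tested on closed sets of bounded size.

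Let $\bbar$ be in a colored model $M$. Then $\phi(\bbar)$ holds in some colored model extending $M$ if and only if there are $J\subseteq[n]$, and points $z_r\in Z_{i_r}(M)$ of color $j_r$ for $r\notin J$, such that:
\begin{enumerate}
\item[$(*)$] in some model $N\supseteq M$ of $T_0$ there are $z_r\in Z_{i_r}(N)\setminus Z_{i_r}(M)$, for $r\in J$, satisfying $\psi(\zbar;\bbar)\wedge E_J(\zbar)$.
\end{enumerate}
Necessity is clear. For sufficiency, keep the colors on $M$, and use colorings witnessing $E_J$ on the sets $Z_i(N)\setminus Z_i(M)$. A tuple lies outside $M$ if and only if one of its coordinates does, so $(*)$ is a first-order condition by Fact \ref{fact:avoid}. This gives the required axioms.

For the second statement, identify $N_1$ with $N_2$, and let $W_1,W_2$ be the ambient models of $T^*$. Since $N_1\models T_0$, we can embed the reducts of $W_1$ and $W_2$ in a model of $T_0$ so that their intersection is $N_1$. Glue the colorings, and extend the result to $W\models T^*$. By model completeness, $W_1\preceq W$ and $W_2\preceq W$.
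\end{proof}

\begin{remark}\label{rem:types}
Let $\M$ be a monster model of a completion of $T^*$, and let $N\supseteq\M$ be a colored model. Then $N$ embeds over $\M$ in an elementary extension of $\M$. By Proposition \ref{prop:companion}, each tuple $a$ from $N$ has a well-defined $\cL$-type $\tp(a/\M)$. Moreover, if $\sigma$ is an $\cL$-automorphism of $N$ with $\sigma(\M)=\M$, then $\sigma|_{\M}$ carries $\tp(a/\M)$ to $\tp(\sigma(a)/\M)$.
\end{remark}

\begin{proposition}\label{prop:simple}
If $T_0$ is the elementary diagram of $\C$, then every completion of $T^*$ is supersimple of SU-rank $1$.
\end{proposition}
\begin{proof}
It suffices to show that a formula $\phi(x;b)$, in one free variable and with infinitely many solutions, does not divide over $\emptyset$. Let $(b_n)_{n<\omega}$ be indiscernible with $b_0=b$, and set $B_n=\C(b_n)\alg$. We may enumerate the fields $B_n$ so that the sequence $(b_n,B_n)_{n<\omega}$ is indiscernible. This gives $\cL$-isomorphisms $f_n\colon B_0\to B_n$ with $f_n(b)=b_n$. By indiscernibility, the fields $B_n\cap B_{n'}$ for $n\neq n'$ are all equal to one algebraically closed field $D$, which each $f_n$ fixes pointwise.

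Choose $d\in\M\setminus B_0$ satisfying $\phi(x;b)$. Let $t$ be transcendental over $\M$, and set $N=\M(t)\alg$ and $N_n=B_n(t)\alg$. Fix a $D$-isomorphism $\theta\colon D(d)\alg\to D(t)\alg$ with $\theta(d)=t$. The fields $B_0$ and $D(d)\alg$ are linearly disjoint over $D$, as are $B_n$ and $D(t)\alg$. So $f_n\cup\theta$ extends to a field isomorphism $g_n\colon B_0(d)\alg\to N_n$. Use $g_n$ to transport the colors to $N_n$.

We have $N_n\cap\M=B_n$. Also $N_n\cap N_{n'}=D(t)\alg$ for $n\neq n'$, since the minimal polynomial over $\M(t)$ of an element of this intersection has coefficients in $B_n(t)\cap B_{n'}(t)=D(t)$. So the colorings of $\M$ and of the $N_n$ can be glued to a coloring of $N$. Each $g_n$ is now elementary by Proposition \ref{prop:companion}, and therefore $t$ satisfies $\phi(x;b_n)$ for all $n$.
\end{proof}

\section{Algebraic groups and fixed types}\label{sec:alg}

In this section, algebraic groups are linear and defined over $\C$ unless otherwise stated. Note that $H$ involves $S$ if and only if there is a closed subgroup $L\leq H\times S$ which projects onto $S$ and has finite intersection with $\{1\}\times S$. If there is such a subgroup over an algebraically closed extension of $\C$ then, by model completeness, there is one over $\C$.

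\subsection{Free subgroups of perfect groups}

The proof of the next lemma is a standard argument related to Borel's density theorem (compare \cite{Fur}).

\begin{lemma}\label{lem:nomean}
Let $S$ be a connected perfect algebraic group, and let $W\neq 0$ be a finite-dimensional rational representation with no nonzero invariant vector. Then $S(\C)$ preserves no finitely additive probability measure on the power set of $\mathbb{P}(W)(\C)$.
\end{lemma}
\begin{proof}
Otherwise, by integrating continuous functions, we obtain an invariant Borel probability measure $\nu$ on the compact space $\mathbb{P}(W)(\C)$. Let $u\in S(\C)$ be unipotent. For $w\neq 0$, the vector $u^nw$ is a polynomial in $n$, whose leading coefficient is fixed by $u$. So $u^ny$ converges to a point of $\mathbb{P}(W^u)$ for every $y\in\mathbb{P}(W)(\C)$. By invariance and dominated convergence, $\nu$ is supported on $\mathbb{P}(W^u)$.

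The unipotent elements generate a closed normal subgroup of $S$, whose quotient is a torus. As $S$ is perfect, they generate $S$. So any point in the support of $\nu$ is spanned by an invariant vector, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:free}
Let $S$ be a nontrivial connected perfect algebraic group. There are $m\geq 4$, and a countable algebraically closed field $k\subseteq\C$ over which $S$ is defined, such that the following holds for any $\abar\in S(\C)^m$ which is generic over $k$.
\begin{enumerate}[$(a)$]
\item $\abar$ freely generates a free group $\Gamma$.
\item If $\Lambda\leq\Gamma$ is not Zariski dense in $S$, then $\Gamma/\Lambda$ has a good coloring for $\abar$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V$ be the exterior algebra of $\Lie(S)$, with the adjoint action, and let $W=V/V^S$. Then $W\neq0$ since $S$ is not abelian. Also $W^S=0$. Indeed, if $v\in V$ is invariant modulo $V^S$, then $s\mapsto sv-v$ is a homomorphism from $S$ to the abelian group $V^S$, and so it is trivial.

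Set $Y=\mathbb{P}(W)$. By Lemma \ref{lem:nomean} and Fact \ref{fact:tarski}, there are $m\geq 4$ and $\bbar\in S(\C)^m$ such that $Y(\C)$ has a good coloring $c$ for $\bbar$. The group $S$ has finitely many simple adjoint quotients. Choose $k$ so that $S$, $W$, $\bbar$, and these quotients are defined over $k$. Let $\abar$ be generic over $k$, and let $\Gamma=\langle\abar\rangle$. \medskip

\noindent\emph{Claim 1}: The image of $\abar$ in any simple adjoint quotient $Q$ of $S$ freely generates a free group.

\noindent\emph{Proof}: The group $Q(\C)$ contains a free group of rank $m$. So each nontrivial word is equal to $1$ only on a proper subvariety of $Q^m$, which is defined over $k$. The image of $\abar$ is generic over $k$, and so it avoids all of these subvarieties.\claim{1}\medskip

Since $S$ has at least one such quotient, this proves $(a)$. \medskip

\noindent\emph{Claim 2}: $Y(\C)$ has a good coloring for $\abar$.

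\noindent\emph{Proof}: Evaluation at $\abar$ identifies the coordinate ring $k[S^m]$ with a subring of $\C$, and evaluation at $\bbar$ is a homomorphism from this ring to $k$. As $k$ is algebraically closed, the extension theorem for places extends this homomorphism to the residue map $\mathcal{O}\to k$ of a valuation ring $\mathcal{O}$ of $\C$. Use a basis of $W$ defined over $k$, and let $r\colon Y(\C)\to Y(k)$ be the reduction map. The matrices of $a_j$ and $a_j^{-1}$ have entries in $\mathcal{O}$, and that of $a_j$ reduces to that of $b_j$. So $r(a_jy)=b_jr(y)$ for all $y\in Y(\C)$. It follows that $c\circ r$ is good for $\abar$.\claim{2}\medskip

Now let $\Lambda\leq\Gamma$ have Zariski closure $P\neq S$, and let $d=\dim P$. The line $\ell=\bigwedge^d\Lie(P)\subseteq V$ is preserved by $\Lambda$. If $\ell\not\subseteq V^S$, then $\ell$ determines a point $y\in Y(\C)$ fixed by $\Lambda$. In this case we pull back the coloring in Claim 2 along the map $\gamma\Lambda\mapsto\gamma y$.

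If $\ell\subseteq V^S$, then $\Lie(P)$ is preserved by $S$, and so the identity component $P^0$ is a proper normal subgroup of $S$. The group $S/P^0$ is nontrivial, connected, and perfect, and thus has a simple adjoint quotient. The image of $\Lambda$ in this quotient is finite, so $\Lambda$ is trivial by Claim 1. In this case Lemma \ref{lem:extend}$(b)$ applies.
\end{proof}

\subsection{Fixed types}

\begin{definition}
An \textbf{admissible triple} $(S,Z,\abar)$ consists of a nontrivial connected perfect algebraic group $S$, a variety $Z$ over $\C$ on which $S$ acts transitively with finite kernel, and a tuple $\abar$ satisfying $(a)$ and $(b)$ of Proposition \ref{prop:free}, such that $\Gamma=\langle\abar\rangle$ acts freely on $Z$.
\end{definition}

By Proposition \ref{prop:free}, every nontrivial connected perfect group $S$ belongs to an admissible triple in which $Z=S$, with the action by left multiplication.

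\begin{theorem}\label{thm:fixed}
Let $(S_i,Z_i,\abar_i)_{i\in I}$ be a family of admissible triples. Let $T_0$ be the elementary diagram of $\C$, and let $T$ be a completion of the theory $T^*$ associated to the actions of the groups $\Gamma_i=\langle\abar_i\rangle$ on the $Z_i$.
\begin{enumerate}[$(a)$]
\item For each $i\in I$, there is no $S_i$-invariant measure on $Z_i$. In particular, $S_i$ is not definably amenable.
\item If a connected algebraic group $H$ involves none of the $S_i$, then $H$ has a global type fixed by all left translations.
\end{enumerate}
\end{theorem}
\begin{proof}
Part $(a)$. The set $Z_i$ has a definable good coloring for $\abar_i$, which rules out an invariant measure. An invariant measure on $S_i$ would push forward to one on $Z_i$ along an orbit map.

Part $(b)$. Let $a$ be a generic point of $H$ over the field $\M$, and set $N=\M(a)\alg$. Consider the group of field automorphisms
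\[
\Sigma=\{\sigma\in\Aut(N/\M):\sigma(a)\in H(\M)a\}.
\]
For $h\in H(\M)$, the point $ha$ is also generic over $\M$, and $\M(ha)=\M(a)$. So there is $\sigma\in\Sigma$ with $\sigma(a)=ha$. We will extend the colorings of $\M$ to $\Sigma$-invariant good colorings of $N$. Given this, Remark \ref{rem:types} shows that $\tp(ha/\M)=\tp(a/\M)$ for all $h\in H(\M)$, as required.

Fix $i\in I$, and drop it from the notation. The groups $\Sigma$ and $\Gamma$ act on $X=Z(N)\setminus Z(\M)$, and the actions commute. So $\Gamma$ acts on the set $X/\Sigma$ of $\Sigma$-orbits.\medskip

\noindent\emph{Claim}: For $z\in X$, the stabilizer $\Lambda=\{\gamma\in\Gamma:\gamma z\in\Sigma z\}$ is not Zariski dense in $S$.

\noindent\emph{Proof}: Suppose it is dense. Let $V\subseteq H\times Z$ be the locus of $(a,z)$ over $\M$, and let $L\leq H\times S$ be the setwise stabilizer of $V$. This is a closed subgroup defined over $\M$. Given $\gamma\in\Lambda$, choose $\sigma\in\Sigma$ with $\sigma(z)=\gamma z$, and write $\sigma(a)=ha$. Then $\sigma(a,z)=(ha,\gamma z)$ is a generic point over $\M$ of both $V$ and $(h,\gamma)V$. So $(h,\gamma)\in L$. Thus the projection of $L$ to $S$ is a closed subgroup containing $\Lambda$, and so it is all of $S$.

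It follows that $F=\{s\in S:(1,s)\in L\}$ is a closed normal subgroup of $S$. The orbit $F(N)z$ is contained in the fiber of $V$ over $a$. This fiber is finite, since $a$ is generic in $H$ and $\dim V=\dim H$. Therefore the identity component $F^0$ fixes $z$. As $F^0$ is normal and $S$ is transitive on $Z$, the group $F^0$ acts trivially on $Z$. The action has finite kernel, so $F$ is finite. But now $L$ witnesses that $H$ involves $S$, contrary to our assumption.\claim{}\medskip

By the claim and admissibility, each $\Gamma$-orbit in $X/\Sigma$ has a good coloring. Choose one for each orbit, and pull back to $X$. Together with the given coloring of $Z(\M)$, this is a $\Sigma$-invariant good coloring of $Z(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(iii)\Rightarrow(i)$ is trivial.

$(i)\Rightarrow(ii)$. Suppose $H\in\cC$ involves $S$, witnessed by $L\leq H\times S$. The projection of $L$ to $H$ is definably amenable by Lemma \ref{lem:easy}$(c)$. By Lemma \ref{lem:easy}$(a)$, so is $L$, and then so is $S$. The second condition is Lemma \ref{lem:easy}$(b)$.

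$(ii)\Rightarrow(iii)$. Let $(S_i)_{i\in I}$ list the connected perfect groups outside $\cC$, up to isomorphism. These are nontrivial, since every group involves the trivial group. Choose an admissible triple for each, and let $T$ be as in Theorem \ref{thm:fixed}. By Proposition \ref{prop:simple}, $T$ is supersimple of SU-rank $1$. If $H\in\cC$, then $H$ involves no $S_i$. So it has a fixed type, which is in particular an invariant measure. If $H\notin\cC$, then $H^{(\infty)}$ is isomorphic to some $S_i$. So $H$ is not definably amenable, by Theorem \ref{thm:fixed}$(a)$ and Lemma \ref{lem:easy}$(c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In each case we apply Theorem \ref{thm:fixed} and Proposition \ref{prop:simple} to a single triple $(S,Z,\abar)$. Note that no group of dimension less than $\dim S$ involves $S$. For $(a)$ and $(b)$, let $Z=S$ be the perfect group $(\SL_2)^{n+1}$ or $\Ga^2\rtimes\SL_2$. For $(c)$, let $U$ be the Heisenberg group on $\C^2\times\C$, with
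\[
(v,s)(w,t)=(v+w,\,s+t+\det(v,w)).
\]
Let $Z=S=U\rtimes\SL_2$, where $\SL_2$ acts on the first coordinate. This is a perfect central extension of $\Ga^2\rtimes\SL_2$ by $\Ga$.

For $(d)$, let $S=\SL_2\times\SL_2$ act on $Z=\SL_2$ by $(s,t)z=szt^{-1}$. The action is transitive with finite kernel, and an $S$-invariant measure on $Z$ is the same as a two-sided invariant measure. Take $k$ and $\abar$ as in Proposition \ref{prop:free}. We only need to check that $\Gamma$ acts freely on $Z$. The two projections $\abar',\abar''$ of $\abar$ are independent generic points of $(\SL_2)^m$ over $k$. If $w$ is a nontrivial word, then the function $\operatorname{tr}w$ on $(\SL_2)^m$ is not constant: it equals $2$ at the identity, but not at a basis of a free subgroup of $\operatorname{SU}(2)$. So $\operatorname{tr}w(\abar')$ and $\operatorname{tr}w(\abar'')$ are algebraically independent over $k$. In particular, $w(\abar')$ and $w(\abar'')$ are not conjugate, which means that $w(\abar)$ has no fixed point in $Z$.
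\end{proof}

\begin{remark}\label{rem:noninv}
If a fixed type $p$ on $H$ is invariant over a small model, then $p\otimes p$ is a fixed type on $H\times H$. So in Corollary \ref{cor:main}$(a)$, with $n=1$, the group $\SL_2$ has fixed types, but none of them is invariant over a small model.
\end{remark}

\section{Bounded orbits and $G^{00}$}\label{sec:orbit}

Recall that $G^{00}$ \emph{exists} if $G$ has a smallest type-definable subgroup of bounded index, where any small parameter set is allowed. Every compact Lie group $K$ has the form $G(\R)$, for a real algebraic subgroup $G$ of an orthogonal group. For any real closed field $N\supseteq\R$, we have the standard part homomorphism $\st\colon G(N)\to K$. We will use compact domination in the pure field (see \cite[Section 10]{HPP}).

\begin{fact}\label{fact:CD}
If $N\supseteq\R$ is a sufficiently saturated real closed field and $X\subseteq G(N)$ is semialgebraic, then $\st(X)\cap\st(G(N)\setminus X)$ has Haar measure $0$ in $K$.
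\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Part $(a)$. The abstract group $K$ is virtually abelian, and so it has a left-invariant finitely additive probability measure $\lambda$ on its power set. If $p$ is fixed by $G^{00}$, then $kp$ is well-defined for $k\in K$, and $X\mapsto\lambda(\{k\in K:X\in kp\})$ is an invariant measure on $G$.

Part $(b)$. The group $K$ contains a copy of $\operatorname{SU}(2)$ or $\operatorname{SO}(3)$, and hence a free group $\Gamma$ of rank $4$. By Lemma \ref{lem:extend}, there is a good coloring $\chi$ of $K$ for the action of $\Gamma$ by left multiplication. Apply Section \ref{sec:generic} to the elementary diagram $T_0$ of the ordered field $\R$, with $\Gamma$ acting on $Z=G$. Let $\M$ be a monster model of a completion of $T^*$. Then $G$ has a definable good coloring, which gives $(iii)$.

Let $G_1$ be the kernel of $\st\colon G(\M)\to K$. This is a normal type-definable subgroup of bounded index. Choose an ultrafilter $\cU$ on $K$ containing all sets of full Haar measure, and let $p_0$ be the global $\cL_0$-type consisting of the semialgebraic sets $X\subseteq G(\M)$ such that $X\cap K\in\cU$. Then $p_0$ is invariant over $\R$. If $g,h\in G_1$ then, by Fact \ref{fact:CD}, the sets $X\cap K$ and $gXh\cap K$ agree outside a null set. So $gp_0h=p_0$.

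Let $a$ realize $p_0$, and let $N$ be the real closure of the ordered field $\M(a)$. Extend the coloring $c$ of $G(\M)$ to $G(N)$ by setting
\[
c(z)=\chi(\st(z))\quad\text{for }z\in G(N)\setminus G(\M).
\]
Since $\st$ is $\Gamma$-equivariant, this makes $N$ a colored model. Let $p$ be the $\cL$-type $\tp(a/\M)$.

Any ordered field automorphism $\sigma$ of $N$ over $\R$ satisfies $\st\circ\,\sigma=\st$. Therefore, if $\sigma$ restricts to an $\cL$-automorphism of $\M$, then it is an $\cL$-automorphism of $N$. We apply this twice, together with Remark \ref{rem:types}. First, any $\cL$-automorphism $\tau$ of $\M$ fixes $p_0$, and so it extends to an ordered field automorphism of $N$ which fixes $a$. Thus $\tau(p)=p$, and $p$ is invariant over $\R$. Second, if $g,h\in G_1$, then $gah$ realizes $p_0$ and $\M(gah)=\M(a)$. So some ordered field automorphism of $N$ over $\M$ sends $a$ to $gah$. Thus $gph=p$. As $p$ determines $\st(a)$, its left and right stabilizers are both equal to $G_1$.

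It remains to show that $G_1$ is contained in every type-definable subgroup $H\leq G(\M)$ of bounded index. The type $p$ concentrates on a unique left coset $bH$. Its left stabilizer preserves this coset, and so $G_1\leq bHb^{-1}$. Since $G_1$ is normal, we have $G_1\leq H$. Altogether, $G_1=G^{00}$, which gives $(i)$ and $(ii)$.
\end{proof}

\section{Local generics without a measure}\label{sec:local}

We use the terminology of \cite{CoPi}. Let $G$ be a sufficiently saturated expansion of a group. A formula $\delta(x;\ybar)$ is \emph{invariant} if the family of sets $\delta(G;\bbar)$ is closed under left translation, and $\delta^r(x;\ybar,u)$ denotes $\delta(x\cdot u;\ybar)$. A set is \emph{$\delta$-definable} if it is a Boolean combination of instances of $\delta$. It is \emph{left generic} if finitely many of its left translates cover $G$, and similarly on the right. The following fact generalizes the theorem of Dougherty and Foreman \cite{DoFo}.

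\begin{fact}[{\cite[Theorem 1.1]{MaUn}}]\label{fact:baire}
If an action of a group on a Polish space by Borel automorphisms has a paradoxical decomposition, then it has one whose pieces have the Baire property.
\end{fact}

\begin{theorem}\label{thm:local}
Let $K$ be a compact metrizable group which is not amenable as an abstract group. There are an expansion of $K$, and an invariant formula $\delta(x;\ybar)$, such that the following holds in a sufficiently saturated $G\succeq K$.
\begin{enumerate}[$(a)$]
\item A $\delta^r$-definable set is left generic if and only if it is right generic, and the non-generic $\delta^r$-definable sets form a proper ideal.
\item Global generic $\delta^r$-types exist, and all of their two-sided translates are finitely satisfiable in $K$.
\item The Boolean algebra of $\delta$-definable sets has no left-invariant finitely additive probability measure.
\end{enumerate}
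\end{theorem}
\begin{proof}
By Tarski's theorem and Fact \ref{fact:baire}, there are $\abar\in K^m$ and a good coloring $c_0$ of $K$, for left multiplication by $\abar$, whose color classes have the Baire property. Let $\Gamma=\langle\abar\rangle$. Choose open sets $U_j$ which differ from $c_0^{-1}(j)$ by meager sets. They are pairwise disjoint and their union is dense. As $\Gamma$ is countable, there is a $\Gamma$-invariant comeager set $Y$ such that $c_0$ takes the value $j$ on $U_j\cap Y$ for all $j$.

In each $\Gamma$-orbit choose a point $x$, and choose a sequence $y_n\in Y$ converging to $x$. For $\gamma\in\Gamma$, let $c(\gamma x)$ be the limit of $c_0(\gamma y_n)$ along a fixed nonprincipal ultrafilter. Being good at a point is a finite condition, so $c$ is a good coloring of $K$. Moreover, $c$ takes the value $j$ on all of $U_j$.

Expand $K$ by predicates for all subsets of its finite powers, and let $C_j$ name $c^{-1}(j)$. Define the invariant formula
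\[
\delta(x;y,v_1,\ldots,v_m):=\bigvee_{j\leq m}\big(v_j=1\wedge C_j(y\cdot x)\big).
\]
Each $C_j(G)$ is an instance of $\delta$, which gives $(c)$.

Let $\st\colon G\to K$ be the standard part homomorphism. Call $X\subseteq G$ \emph{regular} if there are open sets $U,V\subseteq K$, with dense union, such that $\st^{-1}(U)\subseteq X$ and $\st^{-1}(V)\cap X=\emptyset$. The regular sets form a Boolean algebra which is closed under left and right translation and contains each $C_j(G)$. So every $\delta^r$-definable set $X$ is regular.

If $U\neq\emptyset$, then $X$ meets $K$, and $X$ is left and right generic by compactness of $K$. If $U=\emptyset$, then $\st(X)$ is nowhere dense. Sets with nowhere dense standard part form a proper ideal which is closed under translation, and so in this case $X$ is neither left nor right generic. This proves $(a)$, and hence the existence of generic $\delta^r$-types. Their translates are again generic, and we have seen that generic $\delta^r$-definable sets meet $K$. This proves $(b)$.
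\end{proof}

\end{document}
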